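# Optimal scaling, diffusion limits and mixing times for constrained MCMC beyond the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkeir and Grafke proved that tangent pCN on a shifted sphere has critical step size $d^{-1/6}$, and obtained a diffusion limit for two coordinates. We extend these results to a class of manifolds of any fixed codimension, with non-Gaussian reference measures and with no symmetry or product structure. We also obtain conclusions that are new on the sphere: a diffusion approximation for the whole state, a warm-start mixing time of order $d^{1/3}$, and dimension-free warm-start mixing after curvature correction.

## 1. Previous work and new results

A standard sampler on a submanifold of $\mathbb R^d$ takes a Gaussian tangent step, projects back along the normal space, and applies a Metropolis test [ZHG, LRS]. To my knowledge, the only optimal scaling theory for it is that of Shkeir and Grafke [SG]. For a Gaussian measure on a shifted sphere they prove the following.

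- At step size $\ell d^{-1/6}$, the log acceptance ratio of tangent pCN or MALA is asymptotically Gaussian. The expected squared jump is maximal at acceptance rate $0.574$ (their Theorems 1 and 2 and Proposition 3).
- Two coordinates of tangent pCN converge to independent Ornstein–Uhlenbeck processes, with optimal acceptance rates $0.574$ and $0.712$ (their Theorem 3).
- A scalar curvature correction gives a nondegenerate limit for these two coordinates at fixed step size (their Theorem 4).

Their proofs use rotational symmetry to reduce a step to three scalar variables. They leave open general manifolds, convergence of the entire state, and mixing times.

Without constraints, the $0.574$ rule for MALA is known for product targets [RR], for certain mean-field targets [BPS], and for changes of measure from a Gaussian [PST]. See [VK, HA] for general frameworks for product targets. If one assumes only strong log-concavity and a bounded Hessian, the warm-start mixing time of MALA is $d^{1/2}$ up to logarithms [C+, WSC]. On spheres, [L+] obtain dimension-free spectral gaps for other samplers, under a bounded-density assumption that the targets of [SG] do not satisfy.

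Under hypotheses (H1)–(H3) below, we prove five results.

1. The Gaussian limit and the $0.574$ rule hold, with an explicit variance.
2. The entire state is approximated by a Langevin diffusion.
3. The fluctuations of all extensive observables have a joint Gaussian limit, which contains Theorem 3 of [SG]. The rates $0.574$ and $0.712$ are the two extremes over all these observables.
4. The warm-start total variation mixing time has order exactly $d^{1/3}$.
5. If a certain tilted measure is an isotropic Gaussian, a fixed step gives dimension-free mixing. The scalar correction fails on ellipsoids, where a matrix correction succeeds.

## 2. Setting and statements

All objects depend on $d$, which is large. The codimension $k$ is fixed. Constants $c,C>0$ do not depend on $d$.

### 2.1 Targets

Let $U:\mathbb R^d\to\mathbb R$ and $F:\mathbb R^d\to\mathbb R^k$ be smooth, with $U(0)=0$. Put $M=\{F=0\}$ and $G=DF\,DF^\top$. The target is
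$$\pi(dz)\propto w(z)e^{-U(z)}\,\mathrm{vol}_M(dz).$$
Here either $w=1$ (restriction to $M$) or $w=\det(G/d)^{-1/2}$ (conditioning on $F=0$).

For a tensor $T$ of order $m\ge1$, let $[T]$ be the largest sum of $|T_{i_1\dots i_m}|$ obtained by fixing one index and summing over the others. For vectors this is the sup norm. For matrices it dominates the operator norm. On $\mathbb R^d$ we have $\|T\|_{HS}^2\le d[T]^2$.

**(H1)** For $f\in\{U,F_1,\dots,F_k\}$, we have $[\nabla f(0)]\le C$ and $\sup_x[\nabla^mf(x)]\le C_m$ for all $m\ge2$.

**(H2)** $G(x)\ge c\,d\,I$ whenever $|F(x)|\le cd$.

**(H3)** There is $\lambda\in\mathbb R^k$ with $|\lambda|\le C$ such that $V=U+\lambda\cdot F$ defines a probability measure $\mu\propto e^{-V}dx$ on $\mathbb R^d$ satisfying
$$|\mu(F)|\le C\sqrt d,\qquad \max_i|\mu(x_i)|\le C,\qquad \mathrm{Var}_\mu(g)\le C\mu(|\nabla g|^2)\quad\text{for all smooth }g.$$

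Thus $\mu$ is an exponential tilt under which the constraint is typical. The algorithm does not need to know $\lambda$.

**Example A (spheres and ellipsoids).** Let $U=|x|^2/2$ and $2F=\sum_i\gamma_i(x_i-b_i)^2-\kappa^2d$, with $\gamma_i,\kappa\in[c,C]$ and $|b_i|\le C$. Then (H1) and (H2) hold. The tilt is Gaussian with precisions $s_i=1+\lambda\gamma_i$, and $\mu(F)=0$ reads
$$\kappa^2=d^{-1}\sum_i\gamma_i(s_i^{-1}+b_i^2s_i^{-2}).$$
We assume that this has a solution with $s_i\in[c,C]$, which gives (H3). Such a solution exists for every sphere ($\gamma_i=1$), and whenever $\kappa^2\le d^{-1}\sum_i\gamma_i(1+b_i^2)$.

**Example B (non-product convex hypersurfaces).** Let $U=|x|^2/2$ and $k=1$. Let $F$ be any even function satisfying (H1), with $\nabla^2F\ge cI$, $F(0)\le-cd$, and nonnegative standard Gaussian mean. Then $|\nabla F|^2\ge2c(F-F(0))$ gives (H2). For $\lambda\ge0$ the tilt is centred and has Poincaré constant at most $(1+c\lambda)^{-1}$. Hence $\mu(F)\le-cd+Cd/(1+c\lambda)$, and $\mu(F)$ vanishes at a bounded $\lambda$. One instance is
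$$F=\sum_{i\in\mathbb Z/d}\big(x_i^2+\log\cosh(x_{i+1}-x_i)\big)-\kappa^2d,\qquad 0<\kappa\le1.$$

### 2.2 The algorithm

Let $P_z$ and $N_z$ be the tangent and normal projectors at $z\in M$. Take a parameter $\theta$ with $|\theta|\le C$ and a small step size $\beta$. Put
$$h=\frac{\beta^2}{1+\sqrt{1-\theta\beta^2}},\qquad\text{so that}\qquad\beta^2=2h-\theta h^2.$$
From $z$, draw $\xi\sim N(0,I_d)$ and set $v=P_z(\beta\xi-h\nabla U(z))$. A measurable solver, given $(z,v)$, either fails or returns $z'\in M$ with $P_z(z'-z)=v$. We assume:

**(P)** If $z,z'\in M$ and $|z'-z|\le c_0\sqrt d$, the solver maps $(z,P_z(z'-z))$ to $z'$.

Choosing the nearest solution satisfies (P) for some $c_0>0$; see Section 3.

If the solver fails, or does not map $(z',P_{z'}(z-z'))$ back to $z$, put $R=-\infty$. Otherwise write $\delta f=f(z')-f(z)$ and put
$$R=\delta(\log w-U)+\frac{|P_z(z'-z+h\nabla U(z))|^2-|P_{z'}(z-z'+h\nabla U(z'))|^2}{2\beta^2}.\tag{1}$$
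Accept with probability $A(R)$, where $A(r)=1\wedge e^r$. Call the chain $(z_n)$ and its kernel $\mathsf P$.

By the area formula and Sard's theorem, the proposal density on the range of the solver is
$$q(z,z')=c_\beta\,J(z,z')\exp\big(-|P_z(z'-z+h\nabla U(z))|^2/2\beta^2\big).\tag{2}$$
Here $c_\beta$ is the Gaussian normalising factor and $J=|\det(P_z|_{T_{z'}M})|\le1$ is symmetric in $(z,z')$. So the stationary law of accepted moves is symmetric, and $\mathsf P$ is $\pi$-reversible [ZHG].

The choice $\theta=0$ is tangent MALA. For $U=|x|^2/2$, the choice $\theta=1$ is tangent pCN. Convergent sequences $\theta=\theta_d$ give the whole drift family of [SG].

### 2.3 Results

Put $\mathcal L=\Delta-\nabla V\cdot\nabla$ and
$$\mathcal E(f,g)=d^{-1}\mu(\nabla f\cdot\nabla g),\qquad\mathcal E(f)=\mathcal E(f,f).$$
Let $f^\circ$ be $f$ minus its $\mathcal E$-orthogonal projection onto $\mathrm{span}(F_1,\dots,F_k)$. Note that $f^\circ=f$ on $M$. Define
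$$\Psi=\theta V+\Delta V-\tfrac12|\nabla V|^2,\qquad\Lambda^2=\frac1{16}\mathcal E(\Psi^\circ)+\frac1{24d}\,\mu\big(\|\nabla^3V\|_{HS}^2\big).$$
Since $|\nabla\Psi|\le C(\sqrt d+|x|)$ and $\mu(|x|^2)\le Cd$, we have $\Lambda\le C$. With $\Phi,\phi$ the standard normal distribution function and density, put
$$\sigma=\Lambda\ell^3,\qquad a=2\Phi(-\sigma/2),\qquad K=(2+\sigma^2/2)\Phi(-\sigma/2)-\sigma\phi(\sigma/2).$$

All theorems assume (H1)–(H3) and (P). In Theorems 1–4, $\beta=\ell d^{-1/6}$ with $\ell>0$ fixed. In Theorems 1–3, $z_0\sim\pi$.

**Theorem 1 (optimal scaling).** Along any subsequence on which $\sigma\to\sigma_\infty$, we have $R\Rightarrow N(-\sigma_\infty^2/2,\sigma_\infty^2)$. Moreover,
$$\mathbb EA(R)=a+o(1),\qquad d^{-2/3}\,\mathbb E|z_1-z_0|^2=\ell^2a+o(1).$$
If $\Lambda$ has a positive limit, the limiting squared jump is therefore maximal at acceptance rate $0.574\ldots$

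**Theorem 2 (the entire state).** The chain can be coupled with the solution of
$$dX_t=-\tfrac12\nabla V(X_t)\,dt+dB_t,\qquad X_0=z_0,$$
in $\mathbb R^d$ so that, for every $T$,
$$\sup_{t\le T}\ d^{-1/2}\big|z_{\lfloor d^{1/3}t\rfloor}-X_{\ell^2at}\big|\to0\quad\text{in probability}.$$

The normalisation is the natural one, since $X$ moves a distance of order $\sqrt d$ in unit time.

Call a smooth function $f$ *extensive* if, for all $m\ge1$,
$$d^{-1}|f(x)|+[\nabla^mf(x)]\le C_m(\log d+\|x\|_\infty)^{C_m}.$$
For example, $\sum_ig(x_i,x_{i+1})$ is extensive for any polynomial $g$. When $\Lambda\ge c$, put $\psi=\Psi^\circ/(4\Lambda)$, so that $\mathcal E(\psi)\le1$, and define
$$\mathcal D(f,g)=\ell^2\big\{a\,\mathcal E(f^\circ,g^\circ)-(a-K)\,\mathcal E(f,\psi)\,\mathcal E(g,\psi)\big\},$$
$$\mathcal Af=\tfrac12\ell^2\,\mathcal L\big\{af^\circ-(a-K)\,\mathcal E(f,\psi)\,\psi\big\}.$$
Let $\langle f,g\rangle_*=d^{-1}\mu(\Pi f\,\Pi g)$, where $\Pi$ projects onto $\{1,F_1,\dots,F_k\}^\perp$ in $L^2(\mu)$. The semigroup $e^{t\mathcal A}$ is constructed in Section 7.

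**Theorem 3 (all extensive observables).** Assume $\Lambda\ge c$. Let $f^1,\dots,f^n$ be extensive with $\mathcal E(f^i)\le C$. Pass to a subsequence, as one always can, on which $\langle f^i,e^{t\mathcal A}f^j\rangle_*\to\Gamma_{ij}(t)$ for all $t\geq0$. Then the processes
$$Y_t(f^i)=d^{-1/2}\big(f^i(z_{\lfloor d^{1/3}t\rfloor})-\pi(f^i)\big)$$
converge jointly in $D([0,\infty),\mathbb R^n)$ to the continuous centred stationary Gaussian process with covariance $\Gamma_{ij}(|t-s|)$.

The speed of $f$, meaning its infinitesimal variance, is $\mathcal D(f)=\mathcal D(f,f)$. If $\mathcal E(f^\circ)>0$, every $\ell$ maximising this speed has $a\in[0.574\ldots,\,0.712\ldots]$.

Let $t_{\rm mix}(\eta,L)$ be the least $n$ such that $\|\pi_0\mathsf P^n-\pi\|_{TV}\le\eta$ for every probability measure $\pi_0\le L\pi$.

**Theorem 4 (mixing).** For all $\eta>0$ and $L\geq1$, we have $t_{\rm mix}(\eta,L)\le C_{\eta,L,\ell}\,d^{1/3}$ for large $d$. There is $\eta_0>0$ such that $t_{\rm mix}(\eta_0,2)\ge c_\ell\,d^{1/3}$.

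**Theorem 5 (curvature correction).**

(a) Suppose $\nabla^2V=\theta I$. There is $\beta_0>0$ such that, for each fixed $\beta\in(0,\beta_0]$, the stationary acceptance rate is bounded away from zero and $t_{\rm mix}(\eta,L)\le C_{\eta,L,\beta}$ for large $d$.

(b) In Example A, suppose that $b=0$, that $|\lambda|\ge c$, and that the $\gamma_i$ take three distinct fixed values, each with frequency at least $c$. Then $\inf_\theta\Lambda\ge c'>0$, so no scalar correction cancels the leading defect.

(c) For the conditioned measure in Example A, tangent pCN in the coordinates $\sqrt{s_i}\,x_i$ satisfies the conclusion of (a).

Part (a) covers the corrected sampler of [SG] at small fixed step. With $U=|x|^2/2$ and $\lambda=0$, it also covers uncorrected tangent pCN on any manifold satisfying (H1), (H2) and $|\mathbb EF(\xi)|\le C\sqrt d$.

**The sphere.** Take $\gamma_i=1$ and $b_i=b_0>0$ in Example A. Then $s=1+\lambda$ is the intrinsic precision of [SG], and $\Psi=(\theta-s)V+\text{const}$. With $\tau^2=b_0^2/(s\kappa^2)$, we get $\Lambda=|\theta-s|\tau/4$, which is their constant.

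Suppose $\theta\ne s$. Let $f=\sum_i x_i$ and $g=e\cdot x$, where $\sum_i e_i=0$, $|e|^2=d$ and $\|e\|_\infty\le C$. Then $\mathcal D(f,g)=0$, and modulo $\mathrm{span}(1,F)$,
$$\mathcal Af=-\tfrac12\ell^2K(s+\tau^2)f,\qquad\mathcal Ag=-\tfrac12\ell^2as\,g.$$
The speeds are $\ell^2K/(s\kappa^2)$ and $\ell^2a$. Thus $Y(f)/\kappa$ and $Y(g)$ converge to the two processes of [SG, Theorem 3].

**Scope.** Our manifolds have curvature $O(d^{-1/2})$, as the sphere of radius $\sqrt d$ does. The conditioned diffusion studied numerically in [SG] is not covered. We make no claim about cold starts.

## 3. Geometry and concentration

We write $Z=\tilde O(b)$ if $\|Z\|_{L^p}\le C_p(\log d)^{C_p}b$ for every $p<\infty$. This notation respects products and conditional expectations. Estimates for extensive functions depend only on the constants in the definition.

Contracting one index of $S$ with one index of $T$ gives a tensor of norm at most $[S][T]$, provided a free index remains. A partial trace leaving a free index does not increase $[\,\cdot\,]$. Both facts follow by summing in order.

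Call a vector field *tame* if it and each of its derivatives have $[\,\cdot\,]$-norm bounded by a polynomial in $\log d+\|x\|_\infty$. The product and chain rules give the following, on $\mathbb R^d$ or $\mathbb R^{2d}$:

- gradients of extensive functions are tame;
- inner products of tame fields are extensive;
- $\nabla^mf(b_0)[b_1,\dots,b_m]$ is extensive if $f$ is extensive and the $b_i$ are tame.

Thus $V$, $F_j$ and $\Psi$ are extensive. So are $\Delta f$, $\mathcal Lf$ and $f^\circ$ when $f$ is. For $f^\circ$ we use $\mu(G)\ge cdI$, which follows from (H2) and the Poincaré bound $\mu(|F|^2)\le Cd$.

For $z\in M$ let $F_z^+=DF(z)^\top G(z)^{-1}$. Then $\|F_z^+\|\le C/\sqrt d$ and $N_z=F_z^+DF(z)$. Since the Hessians of $F$ are bounded, for $z,z'\in M$ we have
$$|N_z(z'-z)|\le C|z'-z|^2/\sqrt d,\qquad\|N_zP_{z'}\|\le C|z'-z|/\sqrt d.\tag{3}$$

Suppose $z',z''\in M$ lie within $c_0\sqrt d$ of $z$ and $u=z''-z'$ is normal at $z$. Then $|u|\le|N_{z'}u|+\|N_zP_{z'}\||u|\le Cc_0|u|$, so $u=0$ for small $c_0$. This proves (P) for the nearest-solution rule.

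If $\nu,\nu'$ are normal at $z,z'$ and have length at most $c\sqrt d$, then (3) gives
$$(z+\nu-z'-\nu')\cdot(z-z')\ge\tfrac12|z-z'|^2.$$
Hence $p(z+\nu)=z$ is well defined and $2$-Lipschitz on the tube of radius $c\sqrt d$ around $M$. Put
$$\varphi(x)=\max\big\{\mathrm{dist}(x,M),\ |\mathcal LF(x)|/\sqrt d,\ |x|-\mu(|\cdot|)\big\}.$$

**Lemma 1.** The measure $\pi$ is well defined, and the following hold.

(a) There is a coupling of $z\sim\pi$ with a random point $x$ such that $|x-z|\le1$, $p(x)=z$ and $\mathrm{Law}(x)\le C\mu$.

(b) For fixed $t\ge1$ and large $d$, we have $\mu(\varphi>t)\le C/t^2$, and $\mu(\varphi\le t,\ p\in B)\le C_t\,\pi(B)$ for all measurable $B\subset M$.

*Proof.* We have $|\nabla F_j|+|\nabla\mathcal LF_j|\le C(\sqrt d+|x|)$ and $\mu(\mathcal LF)=0$. By (H3), the functions $F/\sqrt d$, $\mathcal LF/\sqrt d$ and $|x|-\mu(|\cdot|)$ are bounded in $L^2(\mu)$.

If $|F(x_0)|\le cd$, the flow $\dot x=-DF(x)^\top G(x)^{-1}F(x_0)$ satisfies $F(x_t)=(1-t)F(x_0)$. So $\mathrm{dist}(x_0,M)\le C|F(x_0)|/\sqrt d$. Chebyshev's inequality now gives the first part of (b).

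In the tube write $x=z+\nu$ with $\nu=DF(z)^\top\alpha$, so that $|\alpha|\le C|\nu|/\sqrt d$. The Jacobian of these coordinates is
$$\det\Big(I+\sum_j\alpha_jP_z\nabla^2F_j(z)P_z\Big)=\exp\big(\alpha\cdot\Delta F(z)+O(|\alpha|+d|\alpha|^2)\big).$$
Expanding $V(z+\nu)$ to first order gives
$$\mu(dx)=\mathcal Z\,w(z)^{-1}\exp\big(\alpha\cdot\mathcal LF(z)+O(1+|\nu|^2)\big)\,\pi(dz)\,d\nu,\tag{4}$$
where $\mathcal Z\pi$ denotes the measure $we^{-V}\mathrm{vol}_M/\int e^{-V}dx$, of total mass $\mathcal Z$.

By (H2), $w^{-1}\ge c$ on $M$. So the density in (4) is at least $c\mathcal Z$ on the half-ball $\{|\nu|\le1,\ \alpha\cdot\mathcal LF(z)\ge0\}$. Therefore $\mathcal Z\le C$.

On $\{\varphi\le t\}$ we have $|z|\le C\sqrt d$, $w(z)^{-1}\le C$ and $|\mathcal LF(z)|\le Ct\sqrt d$. Therefore $\mu(\varphi\le t,\ p\in B)\le C_t\mathcal Z\pi(B)$, which completes (b). Taking $B=M$ and $t$ large gives $\mathcal Z\ge c$. For (a), draw $\nu$ uniformly from the half-ball. ∎

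From now on $z\sim\pi$ and $\xi\sim N(0,I_d)$ are independent. We write $\mathbb E_z$ for expectation given $z$, and $\bar g$ for the mean of $g(x,\xi)$ under $\mu\otimes N(0,I_d)$.

**Lemma 2.** We have $\|z\|_\infty=\tilde O(1)$. For extensive $g$ on $\mathbb R^{2d}$,
$$g(z,\xi)=\bar g+\tilde O(\sqrt d),\qquad\|g(z,\xi)-\bar g\|_{L^2}\le C\big(\overline{|\nabla g|^2}\big)^{1/2}+\tilde O(1).\tag{5}$$

*Proof.* The Poincaré inequality tensorises. It implies exponential tails for Lipschitz functions, and $\|g-\bar g\|_p\le C_p\|\nabla g\|_p$ for $p\ge2$ [BGL, Chapter 4]. Hence $\|x\|_\infty=\tilde O(1)$ and (5) holds for $x\sim\mu$. Transfer these bounds by Lemma 1(a), using $|g(z,\xi)-g(x,\xi)|\le|\nabla g(x,\xi)|+\tilde O(1)$. ∎

In particular, for a suitable $C_1$, the event
$$\Omega=\{|z|\le C_1\sqrt d,\ |\xi|\le2\sqrt d\}$$
satisfies $\mathbb P(\Omega^c)=O(d^{-n})$ for every $n$.

Since $V=U$ and $P_z\nabla V=P_z\nabla U$ on $M$, **the algorithm is unchanged when $U$ is replaced by $V$**. We therefore compare it with the unconstrained proposal
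$$y=y(z,\xi)=z-h\nabla V(z)+\beta\xi,\qquad P_z(y-z)=v.$$

**Lemma 3.** There is $\beta_0>0$ such that, for $\beta\le\beta_0$ and on $\Omega$, the projection and the reverse check succeed. Moreover $z'=y+\nu$, where $\nu$ is normal at $z$, and
$$|\nu|\le C|F(y)|/\sqrt d,\qquad|\nu|+|z'-z|\le C\beta\sqrt d.$$

*Proof.* On $\Omega$ we have $|y-z|\le C\beta\sqrt d$. Consider $\Theta(\nu)=\nu-F_z^+F(y+\nu)$ on the ball $|\nu|\le4|y-z|$ in the normal space. Its derivative $F_z^+(DF(z)-DF(y+\nu))$ has norm at most $C\beta\le\frac12$. Also
$$|\Theta(0)|\le|y-z|+C|y-z|^2/\sqrt d\le2|y-z|.$$
So $\Theta$ has a fixed point with $|\nu|\le2|F_z^+F(y)|$, and $F(y+\nu)=0$. Apply (P) in both directions. ∎

## 4. Expansion of one step

Put $\varepsilon=d^{-1/6}$. In this section $\beta=\ell\varepsilon$ may lie anywhere in $[1/d,C\varepsilon]$, and all estimates are uniform in $\beta$.

**Lemma 4.** Let $f$ be extensive. There are deterministic numbers $c_f=\tilde O(1)$ and $m=\tilde O(\ell^3)$ such that, on $\Omega$,
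$$\frac{\delta f}{\beta\sqrt d}=c_f+D_0+\beta D_1+\tilde O(\varepsilon^2),\qquad R=m+Z_0+\beta Z_1+\tilde O(\varepsilon^2).\tag{6}$$
Here $\sqrt d\,D_i$ and $\sqrt d\,Z_i$ are extensive functions of $(z,\xi)$, and
$$D_0=\frac{\nabla f^\circ\cdot\xi}{\sqrt d},\qquad Z_0=\frac{\ell^3}{\sqrt d}\Big\{\frac{\nabla\Psi^\circ\cdot\xi}4+\frac{\nabla^3V[\xi,\xi,\xi]-3\nabla\Delta V\cdot\xi}{12}\Big\},$$
$$\mathbb E_zD_1=\frac{\mathcal Lf^\circ(z)}{2\sqrt d},\qquad\mathbb E_zZ_1=\frac{\ell^3\mathcal L\Psi^\circ(z)}{8\sqrt d}.$$
Also $\bar D_i=\bar Z_i=0$, so $D_i,Z_i=\tilde O(1)$ by (5).

*Proof.* Call $g_\beta(x,\xi)$ *regular* if it and its $\beta$-derivatives are extensive, uniformly in $|\beta|\le\beta_0$, and $g_{-\beta}(x,-\xi)=g_\beta(x,\xi)$. Its mean is then even in $\beta$, with derivatives $\tilde O(d)$. So (5) gives
$$g_\beta(z,\xi)=\bar g_0+\tilde O(\varepsilon^2d).\tag{7}$$
Suppose the Taylor expansion of a regular $g_\beta$ starts with $\beta^ng^{(n)}+\beta^{n+1}g^{(n+1)}$, with $n$ odd. The remainder is $\beta^{n+2}$ times an extensive function, and its mean is $\tilde O(\beta^{n+3}d)$ by parity. Applying (5) to the remainder gives
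$$\frac{g_\beta(z,\xi)}{\beta^n\sqrt d}=c_g+\frac{g^{(n)}+\beta g^{(n+1)}}{\sqrt d}+\tilde O(\varepsilon^2),\tag{8}$$
with $c_g=\tilde O(1)$ deterministic.

*Step 1: the unconstrained proposal.* Let $y=y(x,\xi)$. The function $f(y)-f(x)$ is regular, with $n=1$ and
$$g^{(1)}=\nabla f\cdot\xi,\qquad g^{(2)}=\tfrac12\big(\nabla^2f[\xi,\xi]-\nabla V\cdot\nabla f\big).$$
The $\xi$-average of $g^{(2)}$ is $\frac12\mathcal Lf$, which has $\mu$-mean zero.

Next, with $u=y-x$, define the trapezoidal error
$$T_f(x,y)=\tfrac12u\cdot(\nabla f(x)+\nabla f(y))-f(y)+f(x)=\tfrac12\int_0^1t(1-t)\nabla^3f(x+tu)[u,u,u]\,dt,$$
and put
$$S_f(x,y)=T_f(x,y)-\tfrac h2\big(\Delta f(y)-\Delta f(x)\big).$$
Then $S_f$ is regular, with $n=3$ and
$$g^{(3)}=\tfrac1{12}\nabla^3f[\xi,\xi,\xi]-\tfrac14\nabla\Delta f\cdot\xi,$$
$$g^{(4)}=\tfrac1{24}\nabla^4f[\xi,\xi,\xi,\xi]-\tfrac18\nabla^3f[\xi,\xi,\nabla V]-\tfrac18\nabla^2\Delta f[\xi,\xi]+\tfrac18\nabla V\cdot\nabla\Delta f.$$
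Both have $\xi$-average zero. By (5), the right side of (8) is $\tilde O(1)$ in both cases.

*Step 2: the projection.* Taking $f=F_j$ in Step 1 gives $F(y)=\tilde O(\beta\sqrt d)$. By Lemma 3, $\nu=\sum_j\alpha_j\nabla F_j(z)$ satisfies
$$|\nu|=\tilde O(\beta),\qquad|\alpha|=\tilde O(\beta/\sqrt d).$$
Apply (7) to $\nabla f^\circ(y)\cdot\nabla F_j(x)$. Its mean at $\beta=0$ is $d\,\mathcal E(f^\circ,F_j)=0$. Hence
$$f^\circ(z')-f^\circ(y)=\sum_j\alpha_j\nabla f^\circ(y)\cdot\nabla F_j(z)+\tilde O(\beta^2)=\tilde O(\beta\sqrt d\,\varepsilon^2).$$
Since $\delta f=\delta f^\circ$, the first expansion in (6) follows from (8). In particular $\delta f=\tilde O(\beta\sqrt d)$.

The function $\beta^{-2}\nabla_yS_f(x,y)\cdot\nabla F_j(x)$ is also regular. At $\beta=0$ it equals
$$\tfrac14\big(\nabla^3f[\xi,\xi,\nabla F_j]-\nabla\Delta f\cdot\nabla F_j\big),$$
which has mean zero. Further, $\nabla_y^2S_f=\frac12\nabla^3f(y)[y-x]-\frac h2\nabla^2\Delta f(y)$. At $x=z$, this has norm $\tilde O(\beta)$ along the segment from $y$ to $z'$. So (7) gives
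$$S_f(z,z')-S_f(z,y)=\tilde O(\beta^3\sqrt d\,\varepsilon^2).$$
Thus (8) also holds for $S_f(z,z')$, and $T_f(z,z')=\tilde O(\beta^3\sqrt d)$.

*Step 3: the acceptance ratio.* Now put $u=z'-z$ and
$$r=N_z(u+h\nabla V(z)),\qquad r'=N_{z'}(-u+h\nabla V(z')).$$
In (1), replace $U$ by $V$, and use $|P\,\cdot|^2=|\cdot|^2-|N\,\cdot|^2$ and $2h-\beta^2=\theta h^2$. This gives an exact identity, which extends the residual formula of [SG]:
$$R=\frac{2h}{\beta^2}S_V(z,z')+\frac{h^2}{\beta^2}\,\delta\Psi+\frac{|r'|^2-|r|^2}{2\beta^2}+\delta\log w.\tag{9}$$

We show that the last two terms are $\tilde O(\varepsilon^2)$. Let $\rho=DF(z)r$ and $\rho'=DF(z')r'$. Then $|r|^2=\rho^\top G(z)^{-1}\rho$, and similarly for $r'$. By Step 2 and $\delta F=0$,
$$\rho=DF(z)(\beta\xi+\nu)=\tilde O(\beta\sqrt d),\qquad\delta G=\tilde O(\beta\sqrt d),$$
$$\rho_j'-\rho_j=-2T_{F_j}(z,z')+h\,\delta(\nabla F_j\cdot\nabla V)=\tilde O(\beta^3\sqrt d).$$
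Since $G\ge cdI$ on $M$, it follows that
$$|r'|^2-|r|^2=\tilde O(\beta^4+\beta^3d^{-1/2}),\qquad\delta\log w=\tilde O(\beta d^{-1/2}).$$

Finally, $2h/\beta^2=1+O(\beta^2)$ and $h^2/\beta^2=\frac14\beta^2(1+O(\beta^2))$. Insert the expansions of $S_V$ and $\delta\Psi$ into (9). ∎

Put $W=(c_f+D_0+\beta D_1,\ m+Z_0+\beta Z_1)$. Its conditional mean is
$$\mathbf m_z=(c_f,m)+\frac\beta{2\sqrt d}\Big(\mathcal Lf^\circ(z),\ \frac{\ell^3}4\mathcal L\Psi^\circ(z)\Big)=(c_f,m)+\tilde O(\varepsilon).\tag{10}$$
Let $\Sigma$ be the $\mu$-average of the covariance matrix of $W(x,\xi)$ given $x$. The cubic term in $Z_0$ lies in the third Wiener chaos, and its numerator has conditional variance $6\|\nabla^3V\|_{HS}^2$. Hence, up to errors $\tilde O(\varepsilon)$,
$$\Sigma_{11}=\mathcal E(f^\circ),\qquad\Sigma_{12}=\tfrac14\ell^3\mathcal E(f,\Psi^\circ),\qquad\Sigma_{22}=\sigma^2.\tag{11}$$

**Lemma 5.** Let $\chi(s,r)$ be a fixed polynomial times a fixed bounded Lipschitz function $b(r)$. Let $\mathsf N\sim N(0,\Sigma)$ be independent of $(z,\xi)$. Then
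$$\mathbb E_z\Big[\chi\Big(\frac{\delta f}{\beta\sqrt d},R\Big);\Omega\Big]=\mathbb E_z\,\chi(\mathbf m_z+\mathsf N)+\tilde O(\varepsilon^{3/2}).\tag{12}$$
If $b=A$, the restriction to $\Omega$ can be dropped, with failed proposals contributing zero.

*Proof.* By (6), we may replace the left side by $\mathbb E_z\chi(W)$. We use a Stein kernel, as in [Ch]. With $\xi'$ an independent copy of $\xi$, put
$$\tau_{ij}=\nabla_\xi W_j(z,\xi)\cdot\int_0^1\mathbb E_{\xi'}\big[(\nabla_\xi W_i)(z,t\xi+\sqrt{1-t^2}\,\xi')\big]\,dt.$$
For smooth $H$ with derivatives of polynomial growth, the Gaussian covariance identity gives
$$\mathbb E_z[(W_i-\mathbb E_zW_i)H(W)]=\sum_j\mathbb E_z[\tau_{ij}\,\partial_jH(W)].$$
In particular $\bar\tau=\Sigma$. Since $d\,\tau_{ij}$ is extensive, (5) gives $\tau=\Sigma+\tilde O(\varepsilon^3)$.

Mollify $b$ at scale $\varepsilon^{3/2}$, and call the resulting test function $\chi_1$. This changes both sides of (12) by $\tilde O(\varepsilon^{3/2})$. The second derivatives of $\chi_1$ are at most $\varepsilon^{-3/2}$ times a fixed polynomial. For $W_t=\mathbf m_z+\sqrt t(W-\mathbf m_z)+\sqrt{1-t}\,\mathsf N$ we obtain
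$$\frac d{dt}\mathbb E_z\chi_1(W_t)=\frac12\sum_{i,j}\mathbb E_z\big[(\tau_{ij}-\Sigma_{ij})\,\partial_{ij}\chi_1(W_t)\big]=\tilde O(\varepsilon^{3/2}).$$
Integrating over $t\in[0,1]$ proves (12).

By symmetry of accepted moves, $\mathbb E[|R|^pA(R)]=2\mathbb E[|R|^pe^R;R<0]\le C_p$ and $\mathbb E[|\delta f|^pA(R)]\le2^p\pi(|f|^p)$. These bounds are polynomial in $d$, so the last claim follows from Hölder's inequality. ∎

## 5. Proof of Theorem 1

Let $(\mathsf D,\mathsf R)\sim N((c_f,m),\Sigma)$. We determine $m$ from reversibility, an idea used for product targets in [VK].

Since $R$ is antisymmetric in $(z,z')$, we have $\mathbb E[RA(R)]=0$. Write $a_d(\beta)=\mathbb EA(R)$. By (10) and (12),
$$\mathbb E[\mathsf RA(\mathsf R)]=\tilde O(\varepsilon),\qquad a_d(\beta)=\mathbb EA(\mathsf R)+\tilde O(\varepsilon).\tag{13}$$

*Claim. Along any sequence of dimensions and step sizes on which $a_d(\beta)$ is bounded away from zero, $m+\sigma^2/2\to0$. If also $\sigma\ge c$, then $m+\sigma^2/2=\tilde O(\varepsilon)$.*

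Indeed, $m$ is bounded below by the second relation in (13). It is bounded above by the first, because $rA(r)\ge r$. On a subsequence with $\sigma\to0$, we get $mA(m)\to0$ and so $m\to0$.

If $\sigma\ge c$, then $A(r)$ times the density of $\mathsf R$ is proportional to
$$e^{ur}\,e^{-|r|/2-r^2/(2\Sigma_{22})},\qquad u=\tfrac12+m/\Sigma_{22}.$$
The mean of this exponential family vanishes at $u=0$. Its $u$-derivative is a variance, which is bounded below on compact parameter sets. So (13) gives $u=\tilde O(\varepsilon)$. This proves the claim.

We next exclude $a_d(\ell\varepsilon)\to0$ along a subsequence. Choose a constant $\sigma_*\ge\Lambda\ell^3$ and put $\eta=\Phi(-\sigma_*/2)$. At $\beta=1/d$ both $m$ and $\sigma$ tend to zero, so $a_d(1/d)\to1$. The function $a_d$ is continuous: the solver depends only on $(z,v)$, formula (1) is continuous in $\beta$, and the law of $v$ is continuous in total variation.

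If $a_d(\ell\varepsilon)<\eta$ infinitely often, we can therefore choose $\beta_d\in[1/d,\ell\varepsilon]$ with $a_d(\beta_d)=\eta$. But $\mathbb EA(\mathsf R_0)=2\Phi(-\sigma/2)$ for $\mathsf R_0\sim N(-\sigma^2/2,\sigma^2)$. The claim then gives $\eta\ge2\eta-o(1)$, a contradiction.

So the claim applies at $\beta=\ell\varepsilon$, and (12) gives the limit law and the acceptance rate.

On $\Omega$,
$$|z'-z|=|\beta\xi-h\nabla V(z)+\nu|=\beta\sqrt d\,(1+\tilde O(\varepsilon)).$$
The event $\Omega^c$ contributes negligibly to $\mathbb E|z_1-z_0|^2$, because $z_0$ and $z_1$ both have law $\pi$. This gives the squared jump. Maximising $\ell^2a$ amounts to maximising $\sigma^{2/3}\Phi(-\sigma/2)$, which gives $a=0.574\ldots$ [RR]. ∎

## 6. Proof of Theorem 2

Put $a(z)=\mathbb E_zA(R)$. It is positive by (P), and $a(z)=a+o(1)$ in $L^1(\pi)$ by (12) and Section 5. Let $N_n$ count the acceptances in the first $n$ steps. Doob's inequality for the martingale $N_n-\sum_{j<n}a(z_j)$ gives
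$$\max_{n\le T/\varepsilon^2}\varepsilon^2|N_n-an|\to0\quad\text{in probability}.\tag{14}$$

Given the past and acceptance, the noise $\xi$ has density at most $1/a(z)$ with respect to $N(0,I_d)$. Talagrand's inequality [T] bounds the squared Wasserstein distance to $N(0,I_d)$ by twice the relative entropy. So on acceptance we can draw $\zeta$, conditionally standard Gaussian, with
$$\mathbb E_z\big[|\xi-\zeta|^2;\text{ accept}\big]\le2a(z)\log(1/a(z))\le1.$$
The variables $\zeta_0,\zeta_1,\dots$ drawn at successive acceptances are i.i.d. and independent of $z_0$. Using independent bridges, complete them to a Brownian motion with $B_{(j+1)\beta^2}-B_{j\beta^2}=\beta\zeta_j$. This defines $X$.

Since $|\nabla V|\le C(\sqrt d+|x|)$, on bounded time intervals we have
$$\mathbb E|X_t-X_s|^4\le Cd^2|t-s|^2.\tag{15}$$
Put $e_n=z_n-X_{\beta^2N_n}$. A rejection leaves $e_n$ unchanged. With probability tending to one, $\Omega$ holds at all steps $n\le T/\varepsilon^2$. At an acceptance with $N_n=j$, Lemma 3 and the Lipschitz bound on $\nabla V$ then give
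$$|e_{n+1}|\le(1+C\beta^2)|e_n|+\beta|\xi-\zeta_j|+|\nu|+C\beta^4\sqrt d+C\int_{j\beta^2}^{(j+1)\beta^2}|X_t-X_{j\beta^2}|\,dt.$$
Summed over $n\le T/\varepsilon^2$, the first three error terms have mean $\tilde O(\varepsilon^{-1})$. Summed over all $j\le T/\varepsilon^2$, the integrals have mean $O(\varepsilon^{-2}\beta^3\sqrt d)=O(d^{1/3})$.

Gronwall's inequality gives $\max_n|e_n|/\sqrt d\to0$ in probability. By (15) and Kolmogorov's criterion, $X/\sqrt d$ has a modulus of continuity in probability that is uniform in $d$. So (14) allows us to replace $\beta^2N_{\lfloor t/\varepsilon^2\rfloor}$ by $\ell^2at$. ∎

## 7. Proof of Theorem 3

Write $\hat f=(f-\pi(f))/\sqrt d$ and $I_f=\hat f(z_1)-\hat f(z_0)$. For $\mathsf R_0\sim N(-\sigma^2/2,\sigma^2)$, direct integration gives
$$\mathbb EA(\mathsf R_0)=a,\qquad\mathbb E[\mathsf R_0^2A(\mathsf R_0)]=\sigma^2K,\qquad\mathbb E[\mathsf R_0A'(\mathsf R_0)]=K-a.\tag{16}$$
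In particular $c\le K<a$. Since $\mathcal E(f,\psi)^2\le\mathcal E(f^\circ)$, we have
$$\ell^2K\,\mathcal E(f^\circ)\le\mathcal D(f)\le\ell^2\mathcal E(f).\tag{17}$$

**Step 1: one-step moments.** We claim that, for extensive $f$,
$$\mathbb E_zI_f=\varepsilon^2\widehat{\mathcal Af}(z)+\tilde O(\varepsilon^{5/2}),\qquad\mathbb E_zI_f^2=\varepsilon^2\mathcal D(f)+\tilde O(\varepsilon^3),\qquad\mathbb EI_f^4\le C\varepsilon^4(1+\mathcal E(f)^2).\tag{18}$$

Write $\mathsf D=\varkappa\mathsf R+\mathsf D'$, with $\mathsf D'$ independent of $\mathsf R$. Since $\frac14\ell^3\Psi^\circ=\sigma\psi$, (11) gives
$$\varkappa=\mathcal E(f,\psi)/\sigma+\tilde O(\varepsilon),\qquad\mathrm{Var}\,\mathsf D'=\mathcal E(f^\circ)-\mathcal E(f,\psi)^2+\tilde O(\varepsilon).$$
Stationarity gives $\mathbb EI_f=0$, so $\mathbb E[\mathsf DA(\mathsf R)]=\tilde O(\varepsilon)$. With (13), this yields $\mathbb E\mathsf D'=\tilde O(\varepsilon)$. By the claim in Section 5, (16) holds for $\mathsf R$ up to $\tilde O(\varepsilon)$. The second and fourth moments in (18) now follow from (12) with $\chi=s^2A(r)$ and $\chi=s^4A(r)$.

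For the drift, put $\bar A(r)=\mathbb EA(r+\mathsf N_2)$. It has bounded derivatives of all orders because $\Sigma_{22}\ge c$. By (12), $\mathbb E_zI_f=\beta H(\mathbf m_z)+\tilde O(\varepsilon^{5/2})$, where
$$H(s,r)=\mathbb E[(s+\mathsf N_1)A(r+\mathsf N_2)]=s\bar A(r)+\Sigma_{12}\bar A'(r).$$
Its gradient at $(c_f,m)$ is
$$\big(\mathbb EA(\mathsf R),\ \mathbb E[\mathsf DA'(\mathsf R)]\big)=\big(a,\ \varkappa(K-a)\big)+\tilde O(\varepsilon).$$
Taylor's formula and (10) show that $\mathbb E_zI_f$ equals a constant plus $\varepsilon^2d^{-1/2}\mathcal Af(z)+\tilde O(\varepsilon^{5/2})$. Subtracting its $\pi$-mean, which is zero, proves (18).

**Step 2: the semigroup.** Integration by parts gives $d^{-1}\mu(g\,\mathcal Af)=-\frac12\mathcal D(f,g)$. This vanishes for $g\in\{1,F_1,\dots,F_k\}$, so also
$$\langle g,\mathcal Af\rangle_*=-\tfrac12\mathcal D(f,g).\tag{19}$$

Let $X^x$ be the diffusion of Theorem 2 started at $x$, and put $Q_tf(x)=\mathbb Ef(X^x_{\ell^2at})$. On bounded time intervals, Gronwall's inequality gives
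$$\|X_t^x\|_\infty\le C\big(1+\|x\|_\infty+\sup_{s\le t}\|B_s\|_\infty\big).$$
The derivatives $\nabla_x^mX_t^x$ solve linear equations whose forcing terms are contractions of derivatives of $V$ with lower derivatives of $X$. Induction gives $[\nabla_x^mX_t^x]\le C_m$ for $m\ge1$. Hence $Q_t$ preserves extensive functions, uniformly on bounded time intervals.

We can write $\mathcal Af=\frac12\ell^2a\mathcal Lf+\sum_{j=0}^k\mathcal E(f,p_j)q_j$ with $p_j,q_j$ extensive. Define $f_t=e^{t\mathcal A}f$ by
$$f_t=Q_tf+\sum_j\int_0^tu_j(s)\,Q_{t-s}q_j\,ds,\qquad u_j(t)=\mathcal E(f_t,p_j).$$
For each $d$, this is a uniquely solvable linear Volterra system for $(u_j)$, and $\partial_tf_t=\mathcal Af_t$.

We have $\partial_t\mathrm{Var}_\mu(f_t)=-d\,\mathcal D(f_t)\le0$. Therefore
$$|u_j(t)|=d^{-1}|\mathrm{Cov}_\mu(f_t,\mathcal Lp_j)|=\tilde O(1).$$
So $f_t$, $\mathcal Af_t$ and $\mathcal A^2f_t$ are extensive, uniformly on bounded time intervals.

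By (19), $e^{t\mathcal A}$ is symmetric for $\langle\cdot,\cdot\rangle_*$, and
$$\partial_t\|f_t\|_*^2=-\mathcal D(f_t),\qquad\partial_t\mathcal D(f_t)=-4\|\mathcal Af_t\|_*^2\le0.\tag{20}$$
Also $\|f\|_*^2\le C\mathcal E(f^\circ)$ by (H3). The covariances in the theorem are thus uniformly bounded and Lipschitz in $t$, so they converge along subsequences.

**Step 3: finite-dimensional distributions.** We evolve the test function, as in [HS]. For extensive $f$ with $\|f\|_*\le C$, put
$$\Xi(f)=\exp\big(i\hat f+\tfrac12\|f\|_*^2\big).$$
By (18) and (20), both $\mathsf P\,\Xi(f_t)$ and $\Xi(f_{t+\varepsilon^2})$ equal
$$\Xi(f_t)\big(1+i\varepsilon^2\widehat{\mathcal Af_t}-\tfrac12\varepsilon^2\mathcal D(f_t)\big)+\tilde O(\varepsilon^{5/2}).$$
Since $\mathsf P$ contracts every $L^p(\pi)$, telescoping gives, uniformly in $t\le T$,
$$\mathsf P^n\Xi(f)=\Xi(f_t)+\tilde O(\varepsilon^{1/2})\qquad\text{whenever }|n-t/\varepsilon^2|\le1.\tag{21}$$

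By (20), there is $t\le T$ with $\mathcal D(f_t)\le C/T$. For this $t$, (17) gives $\mathcal E(f_t^\circ)\le C/T$. Hence $\|f_t\|_*^2\le C/T$, and (5) applied to $f_t^\circ$ gives $\|\hat f_t\|_{L^2(\pi)}\le CT^{-1/2}+o(1)$.

Integrate (21) against $\pi$, let $d\to\infty$, and then let $T\to\infty$. This gives $\pi(\Xi(f))\to1$, which is the Gaussian limit at a single time.

For $t_1\le\dots\le t_n$ we claim that
$$\mathbb E\exp\Big(i\sum_jY_{t_j}(f^j)\Big)=\exp\Big(-\tfrac12\sum_{j,l}\langle f^j,e^{|t_j-t_l|\mathcal A}f^l\rangle_*\Big)+o(1).$$
Put $g=e^{(t_n-t_{n-1})\mathcal A}f^n$ and condition at time $t_{n-1}$. By (21), this removes $f^n$, replaces $f^{n-1}$ by $f^{n-1}+g$, and multiplies by $\exp(\frac12\|g\|_*^2-\frac12\|f^n\|_*^2)$, up to $o(1)$. The right side obeys the same recursion, so the claim follows by induction. Applied to linear combinations, it identifies the finite-dimensional limits.

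**Step 4: tightness.** We use the forward–backward martingale decomposition of [LZ]. Put $b=\mathsf P\hat f-\hat f$ and $I_j=\hat f(z_{j+1})-\hat f(z_j)$. The terms $I_j-b(z_j)$ are martingale differences. By reversibility, the terms $-I_j-b(z_{j+1})$ are reverse martingale differences. Their difference is $2I_j+b(z_{j+1})-b(z_j)$.

Burkholder's inequality and (18) give
$$\|\hat f(z_n)-\hat f(z_0)\|_4\le C\sqrt n\,\|I_f\|_4\le C(n\varepsilon^2)^{1/2}.$$
So the linearly interpolated processes are tight by Kolmogorov's criterion. By (18), the largest jump on a bounded interval tends to zero in probability. This proves convergence in $D$.

**Step 5: tuning.** We have
$$\mathcal D(f)=\ell^2\mathcal E(f^\circ)\{(1-\varrho)a+\varrho K\},\qquad\varrho=\mathcal E(f,\psi)^2/\mathcal E(f^\circ)\in[0,1],$$
and $\varrho$ does not depend on $\ell$. By Prékopa's theorem, the functions
$$a=2\int_0^\infty\phi(u+\sigma/2)\,du,\qquad K=2\int_0^\infty u^2\phi(u+\sigma/2)\,du$$
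are log-concave in $\sigma$. So $\sigma^{2/3}a$ and $\sigma^{2/3}K$ are strictly unimodal. Their maximisers have acceptance rates $0.574\ldots$ and $0.712\ldots$ [RR, SG]. Every maximiser of a convex combination lies between these two. ∎

## 8. Proofs of Theorems 4 and 5

We first transfer isoperimetry from $\mu$ to $\pi$. We use the dimension-free Buser–Ledoux inequality [DM, Corollary 1.2]. It states that if $\nabla^2V\ge-C_0I$, then the spectral gap $\lambda_1$ and Cheeger constant $\mathfrak h$ of $\mu$ satisfy
$$\lambda_1\le\max\big\{\tfrac{21}{10}\sqrt{C_0}\,\mathfrak h,\ \tfrac{22}5\mathfrak h^2\big\}.$$
So (H1) and (H3) give $\mathfrak h\ge c$. By the coarea formula, Lipschitz functions $g$ satisfy
$$\inf_{b\in\mathbb R}\mu(|g-b|)\le C\mu(|\nabla g|).\tag{22}$$

**Lemma 6.** Fix $s>0$. For large $d$, if $M_1,M_2\subset M$ have $\pi(M_i)\ge s$ and Euclidean distance at least $l>0$, then $M_3=M\setminus(M_1\cup M_2)$ has $\pi(M_3)\ge c_sl$.

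*Proof.* Put $u=1\wedge(\mathrm{dist}(\cdot,M_1)/l)$ and $\chi=1\wedge(t+1-\varphi)_+$. Let $g=\chi\cdot(u\circ p)$, extended by zero outside the tube.

By Lemma 1, $\mu(g=0)\ge cs$ and $\mu(g=1)\ge cs-C/t^2$. For large $d$ we have $|\nabla\chi|\le C1_{\{\varphi>t\}}$ almost everywhere, with $C$ independent of $t$. In the tube, $|\nabla(u\circ p)|\le(2/l)1_{\{p\in M_3\}}$ almost everywhere. So (22) and Lemma 1(b) give
$$cs-C/t^2\le C/t^2+C_t\,\pi(M_3)/l.$$
Choose $t$ large in terms of $s$. ∎

Call $z$ *$r_0$-good* if $\mathbb P_z(\Omega,\ R\ge-r_0)\ge0.9$. The next lemma adapts the overlap and conductance method of [LS, DCWY].

**Lemma 7.** Let $\beta=\beta_d\le\beta_0$, with $\beta_0$ small enough. Suppose that for every $\gamma>0$ there is $r_0\geq0$ such that $\pi(\text{not }r_0\text{-good})\le\gamma\beta$ for large $d$. Then $t_{\rm mix}(\eta,L)\le C_{\eta,L}\,\beta^{-2}$ for large $d$.

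*Proof.* *Overlap.* Let $x_1,x_2\in M$ be good, with $|x_1-x_2|\le c_1\beta$ and $c_1\le1$. Write $P_i,N_i$ for their projectors, $q_i=q(x_i,\cdot)$, and $m_i=x_i-h\nabla V(x_i)$. Then $e=m_1-m_2$ satisfies $|e|\le2c_1\beta$.

On $\Omega$, the proposal from $x_1$ satisfies $z'-m_1=u_1+r$. Here $u_1=\beta P_1\xi$, and $r$ is normal at $x_1$ with $|r|\le C\beta\sqrt d$. Put $u_2=P_2(z'-m_2)=P_2(u_1+r+e)$. Then
$$|u_2|^2\le|u_1|^2+2|u_1\cdot P_2e|+2|N_1P_2u_1|\,|r|+(|P_2r|+|e|)^2.$$
By (3), $\|N_1P_2\|\le Cc_1\beta/\sqrt d$, and this matrix has rank at most $k$. Therefore
$$|P_2r|\le Cc_1\beta^2,\qquad\mathbb E|N_1P_2u_1|^2\le Cc_1^2\beta^4/d,\qquad\mathbb E|u_1\cdot P_2e|^2\le4c_1^2\beta^4.$$
So $|u_2|^2\le|u_1|^2+Cc_1\beta^2$ on $\Omega$, outside an event of probability $0.1$.

Since $|z'-x_2|\le C\beta\sqrt d$, property (P) shows that (2) applies at $(x_2,z')$. By (3), $J(x_2,z')\ge(1-C\beta^2)^{k/2}\ge3/4$. For a small $c_1$, independent of $r_0$, we conclude that $q_2(z')\ge q_1(z')/2$.

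Thus the set where $q_2\ge q_1/2$ and $R(x_1,\cdot)\ge-r_0$ has $q_1$-mass at least $0.8$. The set where $R(x_2,\cdot)<-r_0$ has $q_2$-mass at most $0.1$. It follows that
$$\|\mathsf P(x_1,\cdot)-\mathsf P(x_2,\cdot)\|_{TV}\le1-\omega,\qquad\omega=0.3e^{-r_0}.$$
The same bound then holds for $\mathsf P^2$.

*Conductance.* Let $\mathsf Q(dz,dz')=\pi(dz)\mathsf P^2(z,dz')$, and suppose $s\le\pi(B)\le1-s$. Let $M_1$ consist of the good $z\in B$ with $\mathsf P^2(z,B^c)<\omega/2$. Let $M_2$ consist of the good $z\in B^c$ with $\mathsf P^2(z,B)<\omega/2$. By the overlap bound, these sets are at distance at least $c_1\beta$.

Either one of them has measure less than $s/2$, or Lemma 6 applies. In both cases $\pi(M_3)\ge c_s'\beta$, with $c_s'$ independent of $r_0$. Now choose $r_0$ so that the states that are not good have measure at most $c_s'\beta/2$. By symmetry of $\mathsf Q$,
$$\mathsf Q(B\times B^c)\ge\omega c_s'\beta/8.\tag{23}$$

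*Mixing.* Let $g_n\in[0,L]$ be the density of $\pi_0\mathsf P^n$ with respect to $\pi$. Suppose its total variation distance from $\pi$ exceeds $\eta$. Then
$$\int_0^L\min\{\pi(g_n>t),\pi(g_n\le t)\}\,dt=\inf_b\|g_n-b\|_1\ge\tfrac12\|g_n-1\|_1>\eta.$$
So the integrand is at least $s=\eta/(2L)$ on a set of length at least $\eta$. Integrating (23) over these level sets gives $\int|g_n(z)-g_n(z')|\,d\mathsf Q\ge c_{\eta,L}\beta$. By Cauchy–Schwarz,
$$\|g_n\|_2^2-\|g_{n+1}\|_2^2=\tfrac12\int|g_n(z)-g_n(z')|^2\,d\mathsf Q\ge\tfrac12c_{\eta,L}^2\beta^2.$$
Since $\|g_0\|_2^2\le L$, this can happen for at most $C_{\eta,L}\beta^{-2}$ values of $n$. ∎

**Proof of Theorem 4.** Apply (12) to a Lipschitz function $b$ with $1_{[-r_0+1,\infty)}\le b\le1_{[-r_0,\infty)}$. By Section 5, $m$ and $\sigma$ are bounded. So for a large constant $r_0$,
$$\mathbb P_z(\Omega,\ R\ge-r_0)\ge0.95+\tilde O(\varepsilon).$$
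By Chebyshev's inequality, the states that are not good have measure $\tilde O(\varepsilon^2)=o(\beta)$. Lemma 7 gives the upper bound.

For the lower bound, put $g_i(x)=\tanh x_i-\pi(\tanh z_i)$. Integration by parts gives
$$\mu(g_i\,\partial_iV)=\mu(\mathrm{sech}^2x_i)\ge c,\qquad\mu((\partial_iV)^2)=\mu(\partial_i^2V)\le C.$$
Hence $\mu(g_i^2)\ge c$. The function $\sum_ig_i^2$ is extensive, so (5) gives $\sum_i\pi(g_i^2)\ge cd$.

The spectral theorem, the inequality $1-x^n\le n(1-x)$ on $[-1,1]$, and Theorem 1 give
$$\sum_i\pi(g_i\,\mathsf P^ng_i)\ge cd-\tfrac n2\,\mathbb E|z_1-z_0|^2\ge cd-Cn\beta^2d.$$
For each $n\le c'\beta^{-2}$, some $i$ therefore has $\pi(g_i\mathsf P^ng_i)\ge c/2$. Start from $\pi_0=(1+g_i/2)\pi\le2\pi$. At time $n$, the mean of $g_i$ is at least $c/4$, whereas $\pi(g_i)=0$. So the total variation distance is at least $c/8$. ∎

**Proof of Theorem 5.** (a) Here $S_V=0$ and $\Psi$ is constant. Identity (9) is exact for every $\beta$. On $\Omega$ we have $|z|,|z'|\le C\sqrt d$, so $|\delta\log w|\le C$. With Lemma 3, this gives
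$$R\ge-C-\frac{|r|^2}{2\beta^2},\qquad|r|\le\beta|N_z\xi|+C|F(y)|/\sqrt d.$$
Since $(1-h\theta)^2+\theta\beta^2=1$, the point $y(x,\xi)$ has law $\mu$ when $x\sim\mu$. So the extensive function $F_j(y(x,\xi))$ has mean $O(\sqrt d)$ and mean squared gradient $O(d)$.

The second bound in (5) gives $\mathbb E|F(y)|^2\le Cd$ for $z\sim\pi$. Hence $\mathbb E[|r|^2;\Omega]\le C$, and
$$\mathbb P(\Omega^c\text{ or }R<-r_0)\le C_\beta/r_0+o(1).$$
This bounds the acceptance rate away from zero. By Markov's inequality, the states that are not good have measure at most $10C_\beta/r_0+o(1)$. Since $\beta$ is fixed, Lemma 7 applies.

(b) Up to constants, $V=\frac12\sum_i s_ix_i^2$ and $\Psi=\frac12\sum_i(\theta s_i-s_i^2)x_i^2$. Therefore
$$16\Lambda^2=\min_{t\in\mathbb R}\ \frac1d\sum_i\frac{(\theta s_i-s_i^2-t\gamma_i)^2}{s_i}.$$
For all $\theta$ and $t$, the expression in parentheses is a quadratic polynomial in $\gamma_i$ with leading coefficient $-\lambda^2$. Its second divided difference at the three given values equals $-\lambda^2$. So its modulus is at least $c\lambda^2$ at one of them, and $\Lambda\ge c'$.

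(c) A linear change of variables commutes with conditioning on $F=0$. The map $x_i\mapsto\sqrt{s_i}\,x_i$ preserves (H1)–(H3) and turns $\nabla^2V$ into $I$. Apply (a) with $\theta=1$. ∎
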